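\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\ca}{{\mathcal A}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\rP}{{\rm P}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Multiple points of super-Brownian motion]{Exact Hausdorff measure of the multiple points of super-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

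\begin{abstract}
We consider the $k$-multiple points of super-Brownian motion in $\R^d$, for $d\geq4$, $k\geq 2$ and $k(d-4)<d$. We prove that their exact Hausdorff measure function is $r^{d-k(d-4)}(\log\log 1/r)^k$ if $d\geq 5$, and $r^4(\log (1/r)\log\log\log (1/r))^k$ if $d=4$. The corresponding Hausdorff measure is a deterministic multiple of the intersection local time. In dimension four we also compute the constant.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{dip}, Dawson, Iscoe and Perkins studied the set $\cR_k$ of $k$-multiple points of a super-Brownian motion $X$ in $\R^d$. If $\cR(I)$ denotes the closed range of $X$ over the time interval $I$, then $\cR_k$ is the union of the sets $\cR(I_1)\cap\dots\cap\cR(I_k)$, for disjoint compact intervals $I_1,\dots,I_k$ of $(0,\infty)$. We assume $d\geq4$, since otherwise the range has positive Lebesgue measure. Estimates on hitting probabilities led in \cite{dip} to upper bounds on the Hausdorff measure of $\cR_k$, which show that its dimension is at most
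\[
\gamma=d-k(d-4).
\]
Perkins \cite{p:polar} then proved that $\cR_k$ is non-empty if and only if $\gamma>0$. The Hausdorff measure of $\cR_k$ was studied further by Serlet \cite{s}, in a paper which we have not been able to consult.

For $k=1$ the exact measure function is known. It is $r^4\log\log 1/r$ for $d\geq5$, see \cite{dip}, and $r^4\log(1/r)\log\log\log(1/r)$ in the critical dimension $d=4$, see Le~Gall \cite{lg:range}. The analogous results for the support at a fixed time are in \cite{dp} and \cite{lgp}. For the multiple points of ordinary Brownian motion, the exact measure function was conjectured by Taylor and obtained by Le~Gall \cite{lg:mult1,lg:mult2}. To our knowledge, the same question for super-Brownian motion and $k\geq2$ has remained open.

Theorem \ref{theo:main} answers it for all $d\geq4$ and all $k\geq 2$ such that $k$-multiple points exist. The measure function is
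\begin{equation}\label{eq:h}
h(r)=\begin{cases} r^{\gamma}\,(\log\log 1/r)^k&\text{if } d\geq5,\\[2pt]
r^4\,\big(\log(1/r)\,\log\log\log(1/r)\big)^k&\text{if } d=4.\end{cases}
\end{equation}
More precisely, the Hausdorff measure $\ch^h$ restricted to $\cR(I_1)\cap\dots\cap\cR(I_k)$ is a.s.\ equal to a constant $c(d,k)\in(0,\infty)$ times the intersection local time. The same holds for $k$ independent processes. In the critical dimension, for the branching mechanism $2u^2$, we find
\[
c(4,k)=32\,\pi^{2k-2}\,k^k .
\]
It follows that $\cR_k$ has a.s.\ positive and $\sigma$-finite $\ch^h$-measure, see Corollary \ref{cor:main}.

The general scheme is classical, see \cite{t}, \cite{lg:mult1}, \cite{lgp} and \cite{lg:range}: one bounds the upper density of a natural measure, and one covers the points where this density is small. The use of a zero-one law under a Palm measure to get a deterministic constant is also well known, see \cite{dp} and \cite{d}. The main new ingredient is a bound on all the moments of the intersection local time. These moments are sums over $k$-tuples of binary trees glued along their leaves. We write each tree as a product of copies of a single splitting operator, and we bound this operator on a weighted $L^k$ space. For $d=4$ the bound also shows that branch points close to the leaves are negligible, and this gives the constant.

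Section \ref{sec:not} gathers the known results that we use. Section \ref{sec:hit} estimates the probability of hitting a ball while leaving little mass in it. The intersection local time is constructed in Section \ref{sec:ilt}, and its moments are bounded in Section \ref{sec:mom}. Its density is bounded from above in Section \ref{sec:up} and from below in Section \ref{sec:low}. The main theorem is stated and proved in Section \ref{sec:main}.

\section{Notations}\label{sec:not}

We fix $d\geq4$ and $k\geq2$ with $\gamma>0$, that is $(k-1)(d-4)<4$. For small $r$ we write $h(r)=r^\gamma\lambda(r)^k\varphi(r)^k$, where
\begin{align*}
\lambda(r)&=1, &\varphi(r)&=\log\log(1/r) &&\text{if } d\geq5,\\
\lambda(r)&=\log(1/r), &\varphi(r)&=\log\log\log(1/r) &&\text{if } d=4.
\end{align*}
We extend $h$ by a constant to a continuous non-decreasing function. The measure $\ch^h$ is built from the sums $\sum_n h(\diam S_n)$. The letters $c$ and $C$ denote positive constants which may change from line to line. They depend only on $d$, $k$ and on objects which have been fixed.

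Let $B(x,r)$ be the closed ball with center $x$ and radius $r$, let $B=B(0,1)$, and let $|A|$ be the Lebesgue measure of $A$. We fix a radial continuous probability density $g$ supported in $B$, and set $g_\eps=\eps^{-d}g(\cdot/\eps)$.

The Green function of Brownian motion, $G(x)=G(|x|)$, is a multiple of $|x|^{2-d}$, and we write $Gf=G*f$. If $d=4$, then $G(x)=1/(2\pi^2|x|^2)$ and $|B|=\pi^2/2$. Let $D$ be the open ball with center $0$ and radius $R$, and $G_D$ its Green function. For $x\in D$ and $t<R$, the averages of $G(x-\cdot)$ and $G_D(x,\cdot)$ over the sphere $\{|z|=t\}$ are respectively
\begin{equation}\label{eq:newton}
G(|x|\vee t)\qquad\text{and}\qquad G(|x|\vee t)-G(R).
\end{equation}

\subsection{Super-Brownian motion and the Brownian snake}
We refer to \cite{lg:book} for the facts recalled here. Under $\rP_\mu$, $X$ is a super-Brownian motion with branching mechanism $2u^2$, started from the finite measure $\mu$. A \emph{time interval} is a compact interval of $(0,\infty)$ with non-empty interior. For such an $I$ we set
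\[
Z_I=\int_I X_t\,dt\qquad\text{and}\qquad \cR(I)=\overline{\textstyle\bigcup_{t\in I}\Supp X_t}.
\]
We shall use the theorem of Evans and Perkins \cite{ep}, see also \cite[Theorem III.2.2]{p:sf}: if $\mu,\nu$ are non-zero and $s,t>0$, then the law of $(X_{s+u},u\geq0)$ under $\rP_\mu$ is equivalent to the law of $(X_{t+u},u\geq0)$ under $\rP_\nu$.

Let $\N_x$ be the excursion measure of the Brownian snake $W=(W_s,s\in[0,\sigma])$ rooted at $x$. The path $W_s$ has lifetime $\zeta_s$ and end point $\hat W_s$, and $\N_x[\sup\zeta>t]=1/(2t)$. The snake defines a measure-valued process, still denoted by $X$. Under $\rP_\mu$, $(X_t,t>0)$ is the sum of the processes defined by the atoms of a Poisson point measure with intensity $\int\mu(dx)\N_x$. We call these atoms the clusters.

Under $\N_x$, we set $Z=\int_0^\sigma\delta_{\hat W_s}ds$ and $\cR=\{\hat W_s;\,s\in[0,\sigma]\}$. We have $Z_I=\int_0^\sigma\ind_{\{\zeta_s\in I\}}\delta_{\hat W_s}ds$ and
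\begin{equation}\label{eq:sandwich}
\{\hat W_s;\ \zeta_s\in I\setminus\partial I\}\subset\cR(I)\subset\{\hat W_s;\ \zeta_s\in I\}.
\end{equation}
Multiplying space by $r$ and lifetimes by $r^2$ maps $\N_x$ to $r^2\N_{rx}$, and multiplies the mass of $Z$ by $r^4$. In particular $\N_0[\sup|\hat W|\geq r]=Cr^{-2}$. For a non-negative function $\varrho$, we set $\N_\varrho=\int dx\,\varrho(x)\N_x$.

\subsection{Spinal decomposition}
Under $\P_y$, let $\xi$ be a Brownian motion started at $y$, called the spine. Given $\xi$, let $\sum_\iota\delta_{(t_\iota,W^\iota)}$ be a Poisson point measure with intensity $4\,dt\,\N_{\xi_t}$. For $T>0$, let $W^{[T]}$ be the snake obtained from the path $(\xi_{T-t},t\in[0,T])$ by grafting each $W^\iota$ with $t_\iota\leq T$ at height $T-t_\iota$, on a side chosen by a fair coin. Its occupation measure is $Z^{[T]}=\sum_{t_\iota\leq T}Z(W^\iota)$. We set
\[
\bar\P_y[F]=\int_0^\infty dT\;\E_y\big[\varrho(\xi_T)F(W^{[T]})\big].
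\]
This measure has mass $G\varrho(y)$. Bismut's decomposition of the snake (see \cite{lg:book} and \cite{d}) and a time reversal of the spine give, for $F\geq0$,
\begin{equation}\label{eq:palm}
\N_\varrho\Big[\int Z(dy)F(y,W)\Big]=\int dy\;\bar\P_y[F(y,\cdot)].
\end{equation}

\subsection{Moment formula}
Let $Z^D$ be defined as $Z$, keeping only the times $s$ for which the path $W_s$ stays in $D$. Thus $Z^D\leq Z$, with equality if $\cR\subset D$. For $f\geq0$, the functions $M_p(x)=\N_x[Z^D(f)^p]/p!$ satisfy
\begin{equation}\label{eq:rec}
M_1=G_Df,\qquad M_p=2\,G_D\Big(\sum_{q=1}^{p-1}M_qM_{p-q}\Big).
\end{equation}
Equivalently, the $p$-th moment measure of $Z^D$ under $\N_\varrho$ has density
\begin{equation}\label{eq:trees}
m_p(y_1,\dots,y_p)=2^{p-1}\sum_\tau A_\tau(y_1,\dots,y_p).
\end{equation}
The sum is over the planted plane binary trees with $p$ labeled leaves, of which there are at most $4^{p-1}p!$. To get $A_\tau$, put leaf $i$ at $y_i$ and take the product of $G_D$ over the $2p-1$ edges. Then integrate the $p-1$ branch points over $D$ and the root against $\varrho$. These formulas also hold for $D=\R^d$.

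\subsection{Densities}
For a Radon measure $\mu$ on an open set of $\R^d$, let
\[
\Theta_\mu(x)=\lim_{\delta\to0}\ \sup\Big\{\frac{\mu(S)}{h(\diam S)};\ S\text{ closed},\ x\in S,\ 0<\diam S\leq\delta\Big\}.
\]
Since $h$ is doubling, 2.10.17(2) and 2.10.18(1) in \cite{f} (see also \cite{mag}) give, for every Borel set $A$ and $t>0$,
\begin{equation}\label{eq:federer}
\begin{aligned}
\Theta_\mu<t\text{ on }A\quad&\Longrightarrow\quad\mu(A)\leq t\,\ch^h(A),\\
\Theta_\mu>t\text{ on }A\quad&\Longrightarrow\quad\mu(A)\geq t\,\ch^h(A).
\end{aligned}
\end{equation}
We also need the maximal inequality of Besicovitch \cite[Theorem 2.19]{mat}. For finite measures $\mu,\nu$ on $\R^d$ and $\eta>0$, it reads
\begin{equation}\label{eq:besi}
\mu\big\{x;\ \nu(B(x,\delta))>\eta\,\mu(B(x,\delta))\text{ for some }\delta>0\big\}\leq C\eta^{-1}\nu(\R^d).
\end{equation}

\section{Hitting a ball with little mass}\label{sec:hit}

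Let $u(x)=\N_x[\cR\cap B\neq\emptyset]$. We set $s(x)=1$ if $d\geq5$, and $s(x)=\log|x|$ if $d=4$. The first bound below is from \cite{dip}. We recover it while proving the second.

\begin{lem}\label{lem:hit}
For $|x|\geq3/2$, we have $u(x)\leq C|x|^{2-d}/s(x)$. For $|x|\geq3$ and $\delta\in(0,1]$, we have
\[
\N_x\big[\cR\cap B\neq\emptyset,\ Z(B)\leq\delta s(x)\big]\leq C\Big(\delta^{1/4}+s(x)^{-1/2}\ind_{\{d=4\}}\Big)\frac{|x|^{2-d}}{s(x)}.
\]
\end{lem}

\begin{proof}
Let $v_\theta(x)=\N_x[1-e^{-\theta Z(B)}]$. Outside $B$, the radial functions $u$ and $v_\theta$ solve $\Delta v=4v^2$ and vanish at infinity, and $v_\theta$ is continuous on $\R^d$. This equation satisfies the comparison principle, see \cite[Chapters V and VI]{lg:book}. We have
\begin{equation}\label{eq:u-v}
\N_x[\cR\cap B\neq\emptyset,\ Z(B)\leq1/\theta]\leq e\,\N_x\big[\ind_{\{\cR\cap B\neq\emptyset\}}e^{-\theta Z(B)}\big]=e\,(u-v_\theta)(x).
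\end{equation}
Let $c_0>0$ be the value of $v_1$ on the unit sphere.

Assume $d\geq5$. The first bound holds because $u$ is subharmonic. For the second, we may assume $\delta$ is small, and we take $\theta=1/\delta$. Replace $B$ by an internally tangent ball of radius $\theta^{-1/4}$. By scaling, this gives $v_\theta\geq c_0\theta^{1/2}$ on the unit sphere. For $a<1$, the function
\[
u_a(x)=a^{-2}u(x/a)=\N_x[\cR\cap B(0,a)\neq\emptyset]
\]
is at most $C(1-a)^{-2}$ on that sphere. Hence $v_\theta\geq u_a$ outside $B$ for $a=1-C_0\delta^{1/4}$, if $C_0$ is large. The function $u-u_a$ is non-negative and subharmonic outside $B$. Since $u$ is smooth, $u-u_a\leq C(1-a)$ on $\{|x|=2\}$. So $u-v_\theta\leq C\delta^{1/4}|x|^{2-d}$ for $|x|\geq2$, and we use \eqref{eq:u-v}.

Assume $d=4$. For a function $|x|^{-2}w(\log|x|)$, the equation becomes $w''-2w'=4w^2$. Let $w_+(t)=(2t)^{-1}+t^{-3/2}+2t^{-2}$. Then
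\begin{align*}
w_+''-2w_+'&=t^{-2}+3t^{-5/2}+9t^{-3}+\tfrac{15}4t^{-7/2}+12t^{-4},\\
4w_+^2&=t^{-2}+4t^{-5/2}+12t^{-3}+16t^{-7/2}+16t^{-4}.
\end{align*}
So $w_+$ is a supersolution which blows up at $0$. Comparing with $w_+(\cdot-\eta)$ and letting $\eta\downarrow0$, we get $u(x)\leq|x|^{-2}w_+(\log|x|)$. This gives the first bound.

For $\theta\leq1$, concavity gives $v_\theta\geq c_0\theta$ on the unit sphere. With $t_0=1/(2c_0\theta)$, the function $w_-(t)=1/(2(t+t_0))$ is a subsolution and $w_-(0)=c_0\theta$. Thus, for $s=s(x)\geq1$,
\[
|x|^2(u-v_\theta)(x)\leq w_+(s)-w_-(s)\leq\frac{t_0}{2s^2}+3s^{-3/2}.
\]
We conclude from \eqref{eq:u-v} with $1/\theta=1\vee\delta s$.
\end{proof}

By scaling, the first bound shows that points are polar: $\N_x[y\in\cR]=0$ for $y\neq x$.

\section{The intersection local time}\label{sec:ilt}

We fix an open ball $O$, and the indicator function $\varrho_0$ of a ball at positive distance from $O$. We write $\N=\N_{\varrho_0}$, and from now on $\bar\P_y$ is defined with $\varrho_0$. Notice that $G\varrho_0$ is bounded and $\N[\cR\cap O\neq\emptyset]<\infty$. Under the product measure $\N^{\otimes k}$, the objects attached to the $i$-th snake have a superscript $i$. We set
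\[
E=O\cap\cR^1\cap\dots\cap\cR^k\qquad\text{and}\qquad\ell_\eps(dy)=\prod_{i=1}^k(Z^i*g_\eps)(y)\,dy.
\]

\begin{prop}\label{prop:ilt}
There is a random Radon measure $\ell$ on $O$, carried by $E$, such that $\ell_\eps(f)\to\ell(f)$ in $L^1(\N^{\otimes k})$ for every $f\in C_c(O)$. For $F\geq0$, we have
\begin{equation}\label{eq:campbell}
\N^{\otimes k}\Big[\int\ell(dy)F(y,W^1,\dots,W^k)\Big]=\int_Ody\;\bar\P_y^{\otimes k}[F(y,\cdot)].
\end{equation}
\end{prop}

\begin{proof}
The second moment density of $Z$ is
\[
m_2(y,y')=4\int G\varrho_0(z)G(z-y)G(z-y')\,dz.
\]
It is bounded by $C|y-y'|^{4-d}$ if $d\geq5$, and by $C(1+\log^+(1/|y-y'|))$ if $d=4$. As $k(d-4)<d$, it is locally in $L^k$. Therefore
\[
\N^{\otimes k}[\ell_\eps(f)\ell_{\eps'}(f)]=\iint f(y)f(y')\big(m_2*(g_\eps\otimes g_{\eps'})\big)^k(y,y')\,dy\,dy'
\]
has a finite limit as $\eps,\eps'\to0$, and $\ell_\eps(f)$ converges in $L^2$. For small $\eps$, it vanishes unless all the ranges meet $O$, an event of finite measure. So it also converges in $L^1$. By a diagonal argument, every sequence of values of $\eps$ tending to $0$ has a subsequence along which $\ell_\eps$ converges vaguely on $O$, a.e. The limit $\ell$ is carried by $E$, since the ranges are closed.

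Let $F_1,\dots,F_k$ be bounded and measurable, and set $\phi_i(y)=\bar\P_y[F_i]$. By \eqref{eq:palm},
\[
\N^{\otimes k}\Big[\ell_\eps(f)\prod_iF_i(W^i)\Big]=\int f\prod_i(\phi_i*g_\eps).
\]
The $\phi_i$ are bounded, so the right-hand side tends to $\int f\prod_i\phi_i$. A monotone class argument gives \eqref{eq:campbell}.
\end{proof}

When we use an a.e.\ limit in $\eps$, it is taken along a sequence for which $\ell_\eps\to\ell$ vaguely a.e.

\begin{lem}\label{lem:01}
There is $\kappa\in[0,\infty]$, which does not depend on $(O,\varrho_0)$, such that $\N^{\otimes k}$-a.e., $\Theta_\ell(y)=\kappa$ for $\ell$-a.e.\ $y$.
\end{lem}

\begin{proof}
Choose a countable set $\mathcal F$ of non-zero continuous functions with compact support and values in $[0,1]$, such that for every compact $K$ and non-empty open $U\supset K$, some $f\in\mathcal F$ satisfies $\ind_K\leq f\leq\ind_U$. Set $\delta_f=\diam(\{0\}\cup\Supp f)$. For finite measures $\mu^1,\dots,\mu^k$, define
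\[
\Theta(y;\mu^1,\dots,\mu^k)=\lim_{\delta\to0}\ \sup_{f\in\mathcal F,\ \delta_f\leq\delta}\ \frac1{h(\delta_f)}\liminf_{\eps}\int f(z-y)\prod_i(\mu^i*g_\eps)(z)\,dz.
\]
This function is measurable and invariant under simultaneous translations. It depends only on the restrictions of the $\mu^i$ to an arbitrarily small neighborhood of $y$. As $h$ is continuous, a.e.\ $\Theta_\ell(y)=\Theta(y;Z^1,\dots,Z^k)$ for all $y\in O$.

Under $\P_y$, let $0<T<T'$. Among the snakes grafted during $[T,T']$, only finitely many have a range of diameter larger than a given positive number. So the union of their ranges and of $\xi([T,T'])$ is compact. It does not contain $y$, since points are polar. Hence a.s.\ any two of the measures $Z^{[T]}$, $T>0$, agree near $y$.

Thus, under $\P_y^{\otimes k}$, the variable $\Theta(y;Z^{1,[T_1]},\dots,Z^{k,[T_k]})$ a.s.\ does not depend on $T_1,\dots,T_k>0$. The spines, and the Poisson measures of the grafted snakes translated to the origin, have independent stationary increments. By Blumenthal's zero-one law, this variable is a.s.\ a constant $\kappa$, which does not depend on $y$. We conclude with \eqref{eq:campbell}. The same sequence of values of $\eps$ can be used for two given choices of $(O,\varrho_0)$, so they give the same $\kappa$.
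\end{proof}

For time intervals $I=(I_1,\dots,I_k)$, we set
\begin{equation}\label{eq:lI}
E^I=\bigcap_{i=1}^k\cR^i(I_i)\qquad\text{and}\qquad\ell^I_\eps(dy)=\prod_{i=1}^k(Z^i_{I_i}*g_\eps)(y)\,dy.
\end{equation}

\begin{lem}\label{lem:window}
Along any sequence for which $\ell_\eps\to\ell$ vaguely on $O$ a.e., we have $\ell^I_\eps\to\ind_{E^I}\ell$ vaguely on $O$ a.e.
\end{lem}

\begin{proof}
Under $\bar\P_y$, polarity of points shows that $\hat W_s=y$ holds only if $\zeta_s=T$. Moreover $T\notin\partial I_i$ a.e. By \eqref{eq:campbell}, for $\ell$-a.e.\ $y$, the $i$-th snake visits $y$ at a single height $T_i\notin\partial I_i$. Recall \eqref{eq:sandwich}, and that $s\mapsto(\zeta_s,\hat W_s)$ is continuous on $[0,\sigma]$. Such a point $y$ therefore has an open neighborhood $V$ with one of the following properties.
\begin{itemize}
\item If $T_i\in I_i$ for all $i$, then on $V$ we have $Z^i_{I_i}=Z^i$ for all $i$, and $E^I=E$.
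\item If $T_i\notin I_i$ for some $i$, then $Z^i_{I_i}(V)=0$ and $E^I\cap V=\emptyset$.
\end{itemize}
Since $\ell^I_\eps\leq\ell_\eps$, the sequence $(\ell_\eps^I)$ is relatively compact, and each limit point $\ell'$ satisfies $\ell'\leq\ell$. We have $\ell'=\ind_{E^I}\ell$ on every such $V$, and the union of these sets carries $\ell$. So $\ell'=\ind_{E^I}\ell$.
\end{proof}

\section{Moments}\label{sec:mom}

In this section $D$ is the open ball with center $0$ and radius $R\geq8$. We set
\[
L=1\quad\text{if }d\geq5,\qquad L=\log R\quad\text{if }d=4.
\]
Let $\ell^D_\eps$ be defined as $\ell_\eps$, with $Z^D$ instead of $Z$.

\begin{prop}\label{prop:mom}
Let $\varrho\geq0$ satisfy $G\varrho\leq\Gamma$, and let $\eps\leq1$.
\begin{enumerate}
\item[(i)] There is $C=C(d,k)$ such that for all $p\geq1$,
\[
\N_\varrho^{\otimes k}\big[\ell^D_\eps(B)^p\big]\leq\big(C^p\,p!\,\Gamma L^{p-1}\big)^k.
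\]
\item[(ii)] Let $d=4$, and let $U\subset B$ be a Borel set with $|U|>0$. If $R$ is larger than a constant depending only on $k$ and $|U|$, and if $2\leq p\leq(\log L)^{1/3}$, then
\[
\N_\varrho^{\otimes k}\big[\ell^D_\eps(U)^p\big]\leq|U|^p\big(2\,p!\,\Gamma\,(L/\pi^2)^{p-1}\big)^k.
\]
\end{enumerate}
\end{prop}

The proof relies on a Schur test for the splitting operator
\[
Sf(w,w')=\int_Df(z)\,G_D(z,w)\,G_D(z,w')\,dz.
\]
With $\jb z=1+|z|$, we consider the weight
\[
\omega(z)=\big(\jb z^{-d-1}+L^{-1}\jb z^{4-2d}\big)\ind_D(z).
\]
It satisfies $\omega\leq2\jb z^{-d}$ and $\int\omega\leq C$, uniformly in $R$.

\begin{lem}\label{lem:S}
The norm of $S$ from $L^k(\omega)$ to $L^k(\omega\otimes\omega)$ is at most $CL$. If $d=4$, the norm of $S':f\mapsto S(f\ind_{B(0,\sqrt L)})$ is at most $CL^{1-1/(2k)}$.
\end{lem}

\begin{proof}
By H\"older's inequality, $|Sf|^k\leq(S1)^{k-1}S(|f|^k)$. Hence $\|Sf\|^k\leq\int_D|f|^kJ$, where
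\[
J(z)=\iint G(z-w)G(z-w')\,S1(w,w')^{k-1}\omega(w)\omega(w')\,dw\,dw'.
\]
We claim that
\begin{equation}\label{eq:J}
J(z)\leq CL^{k-1}\jb z^{4-2d}.
\end{equation}
This implies $J\leq CL^k\omega$ on $D$. For $d=4$, it also implies $J\leq CL^{k-1}\jb z\,\omega$ on $D$. Both assertions follow.

We have $S1\leq C|w-w'|^{4-d}$ if $d\geq5$, and $S1\leq C(L+\log^+(1/|w-w'|))$ if $d=4$. In both cases
\[
(S1)^{k-1}\leq CL^{k-1}\big(1+|w-w'|^{-\beta}\ind_{\{|w-w'|\leq1\}}\big),
\]
with $\beta=\max(1,(k-1)(d-4))<4$. We bound the contributions of the two terms in the parenthesis.

The first one contributes $G\omega(z)^2$. We separate the regions $|w-z|\geq\jb z/2$ and $|w-z|<\jb z/2$, and use $\int\omega\leq C$ on the former and $\omega\leq2\jb w^{-d}$ on the latter. This gives $G\omega(z)\leq C\jb z^{2-d}$.

For the second one, we have $\omega(w)\omega(w')\leq C\jb w^{-2d}$. If $|z-w|\geq2$, then $G(z-w')\leq CG(z-w)$, and $|w-w'|^{-\beta}$ is locally integrable in $w'$. The region $|z-w|\leq2$ contributes at most
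\[
C\jb z^{-2d}\iint_{|x|,|x'|\leq3}G(x)G(x')|x-x'|^{-\beta}\,dx\,dx'.
\]
This integral is finite because $\beta<4$: for fixed $e=x-x'$, the integral in $x$ is $O(|e|^{4-d})$, or logarithmic if $d=4$. So the second term contributes at most
\[
C\jb z^{-2d}+C\int\jb{z-w}^{4-2d}\jb w^{-2d}\,dw.
\]
The part $|w|\leq|z|/2$ of the last integral is at most $C\jb z^{4-2d}$. On the other part, $\jb w^{-2d}\leq C\jb z^{4-2d}\jb w^{-4}$, and $\int\jb{z-w}^{4-2d}\jb w^{-4}dw\leq\int\jb w^{-2d}dw$ by H\"older's inequality. This proves \eqref{eq:J}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mom}]
By Fubini's theorem, for $U\subset B$,
\begin{equation}\label{eq:norm}
\N_\varrho^{\otimes k}\big[\ell^D_\eps(U)^p\big]=\int_{U^p}\big(m_p*g_\eps^{\otimes p}\big)^k\leq\int_{B(0,2)^p}m_p^k.
\end{equation}
Read a tree $\tau$ from the root to the leaves. Up to a permutation of the variables, $A_\tau$ is obtained from $G_D\varrho$ by applying $S$ successively $p-1$ times, each time to one variable. By Fubini's theorem, each step maps some $L^k(\omega^{\otimes q})$ to $L^k(\omega^{\otimes(q+1)})$ with norm at most $\|S\|$. Moreover $\|G_D\varrho\|_{L^k(\omega)}\leq C\Gamma$, and $\omega\geq c$ on $B(0,2)$. So the norm of $A_\tau$ in $L^k(B(0,2)^p)$ is at most $C^p\Gamma L^{p-1}$. Summing over $\tau$ in \eqref{eq:trees} gives (i).

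Let $d=4$ and $2\leq p\leq(\log L)^{1/3}$. Write $m_p=m'_p+m''_p$, where $m''_p$ is obtained by restricting all the branch points to $D'=D\setminus B(0,\sqrt L)$. In $m'_p$, at least one branch point lies in $B(0,\sqrt L)$. We sum over the choice of this point, and use $S'$ instead of $S$ there. This gives
\begin{equation}\label{eq:near}
\|m'_p\|_{L^k(B(0,2)^p)}\leq C^p\,p!\,\Gamma L^{p-1-1/(2k)}.
\end{equation}

We bound $m_p''$ pointwise. For $z\in D'$ and $|y|\leq2$, we have $G_D(z,y)\leq(1-2/\sqrt L)^{-2}G(z)$. Set $F_1=G$ and $F_q=2G\big(\ind_{D'}\sum_{i=1}^{q-1}F_iF_{q-i}\big)$. On $B(0,2)^p$ we then have
\[
m''_p\leq p!\,(1-2/\sqrt L)^{-2p}\;2\Gamma\int_{D'}\sum_{i=1}^{p-1}F_iF_{p-i}.
\]
Let $R$ be so large that $p\leq\log\sqrt L$, and set $\theta=1+p/\log\sqrt L$. We check by induction that
\[
F_q(x)\leq G(x)\big(\theta\pi^{-2}\log|x|\big)^{q-1}\qquad\text{for }x\in D',\ q\leq p.
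\]
In the variable $t=\log|z|$, the measure $2G(z)^2dz$ becomes $\pi^{-2}dt$. With $s=\log|x|$, the induction hypothesis and \eqref{eq:newton} give
\[
F_q(x)\leq G(x)\,\frac{(q-1)\theta^{q-2}}{\pi^{2(q-1)}}\Big(\int_0^st^{q-2}dt+\int_s^\infty e^{-2(t-s)}t^{q-2}dt\Big).
\]
As $q\leq s$, we have $t^{q-2}\leq s^{q-2}e^{t-s}$ for $t\geq s$. So the parenthesis is at most $s^{q-1}/(q-1)+s^{q-2}\leq\theta s^{q-1}/(q-1)$, which completes the induction. We deduce that on $B(0,2)^p$,
\[
m''_p\leq(1-2/\sqrt L)^{-2p}\,\theta^p\;p!\,\Gamma\,(L/\pi^2)^{p-1}.
\]
The same bound holds for $m''_p*g_\eps^{\otimes p}$ on $U^p$. As $R\to\infty$, uniformly in $p\leq(\log L)^{1/3}$, the factor $(1-2/\sqrt L)^{-2p}\theta^p$ tends to $1$, and \eqref{eq:near} is negligible with respect to $|U|^{p/k}p!\,\Gamma(L/\pi^2)^{p-1}$. The equality in \eqref{eq:norm} and Minkowski's inequality give (ii).
\end{proof}

\section{Upper bound on the density}\label{sec:up}

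We set $\kappa_4=\dfrac{\pi^2}{32}\,(\pi^2k)^{-k}$.

\begin{prop}\label{prop:up}
We have $\kappa<\infty$. If $d=4$, then $\kappa\leq\kappa_4$.
\end{prop}

\begin{proof}
Fix $\eta\in(0,1)$, a compact set $K\subset O$, and $R_0$ such that $O\subset B(0,R_0)$. Let $\Omega_0$ be the event that the $k$ ranges lie in $B(0,R_0)$. If $d\geq5$, let $r_j=e^{-j}$ and let $a$ be a large constant. If $d=4$, let
\[
r_j=\exp(-(1+\eta)^j)\qquad\text{and}\qquad a=\Big(\frac{1+\eta}{\pi^2k}\Big)^k.
\]
In both cases $\varphi(r_j)=\log j+O(1)$. Set $a_j=a\,h(r_j)/r_j^d$. We tile $\R^d$ by cubes of diameter $r_j$, and we call such a cube $Q$ heavy if $\ell(Q)>a_j|Q|$. For large $j$, let $\nu_j$ be the restriction of $\ell$ to the union of the heavy cubes which meet $K$. We first prove that
\begin{equation}\label{eq:heavy}
\sum_j\N^{\otimes k}[\nu_j(\R^d);\Omega_0]<\infty.
\end{equation}

Write $r=r_j$ and $\varphi=\varphi(r)$, and let $Q$ meet $K$. We translate the center of $Q$ to $0$ and divide distances by $r$. Then $\N$ becomes $\N_\varrho$ with $G\varrho\leq Cr^{d-4}$, and $\ell_\eps$ becomes $r^\gamma\ell_{\eps/r}$. On $\Omega_0$, the rescaled ranges lie in $D$ for $R=3R_0/r$. By \eqref{eq:campbell}, a.e.\ $\ell(\partial Q)=0$. So Fatou's lemma and Proposition \ref{prop:mom} give
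\[
\N^{\otimes k}[\ell(Q)^p;\Omega_0]\leq\begin{cases}C^p(p!)^k\,r^{d+\gamma(p-1)}&\text{if }d\geq5,\\[2pt]
C\,(p!)^k\,|Q|^p\,(\lambda(r)/\pi^2)^{k(p-1)}&\text{if }d=4,\ 2\leq p\leq\varphi.\end{cases}
\]
For $d=4$, we used that $L=\lambda(r)+O(1)$ and $\varphi\sim\log\log L$. At most $Cr^{-d}$ cubes meet $K$, and a heavy cube satisfies $\ell(Q)\leq\ell(Q)^p/(a_j|Q|)^{p-1}$.

If $d\geq5$, we take $p=\lceil\varphi\rceil$. The $j$-th term of \eqref{eq:heavy} is at most $C(C/a)^{p-1}$, which is $O(j^{-2})$ for $a$ large. If $d=4$, we take $p=\lceil\varphi/k\rceil$. By Stirling's formula, the $j$-th term is at most
\[
C(p!)^k\Big(\frac k{(1+\eta)\varphi}\Big)^{k(p-1)}\leq C\varphi^{3k/2}\,e^{-\varphi}(1+\eta)^{-\varphi},
\]
which is summable. This proves \eqref{eq:heavy}.

By \eqref{eq:besi} and the Borel--Cantelli lemma, a.e.\ on $\Omega_0$, for $\ell$-a.e.\ $x$ in the interior of $K$, we have
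\[
\nu_j(B(x,\delta))\leq\eta\,\ell(B(x,\delta))\qquad\text{for all large $j$ and all small $\delta$}.
\]
Fix such an $x$, and a closed set $S_0\ni x$ with small diameter $\delta>0$. Let $j$ be the least integer with $r_j\leq\eta\delta$. Summing over the cubes which are not heavy, we get
\[
(1-\eta)\,\ell(B(x,\delta))\leq a_j|B|(2\delta)^d.
\]
The union of the cubes which meet $S_0$ has diameter at most $(1+2\eta)\delta$. By the isodiametric inequality,
\[
\ell(S_0)\leq a_j|B|\big(\tfrac12+\eta\big)^d\delta^d+\nu_j(B(x,\delta))\leq a_j\delta^d\,|B|\Big(\big(\tfrac12+\eta\big)^d+\frac{2^d\eta}{1-\eta}\Big).
\]
Since $r_{j-1}>\eta\delta$, the ratio $a_j\delta^d/h(\delta)$ stays bounded as $\delta\to0$. If $d=4$, its upper limit is at most $a(1+\eta)^k$. For $K$ and $R_0$ large, $\ell$ charges the interior of $K$ on a subset of $\Omega_0$ of positive measure. So $\kappa<\infty$. For $d=4$, we let $\eta\to0$ and get $\kappa\leq|B|\,2^{-4}(\pi^2k)^{-k}=\kappa_4$.
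\end{proof}

\section{Points of low density}\label{sec:low}

\begin{prop}\label{prop:low}
There is $\kappa_0>0$ such that $\N^{\otimes k}$-a.e.,
\[
\ch^h\big(\{x\in E;\ \Theta_\ell(x)<\kappa_0\}\big)=0.
\]
If $d=4$, this holds for every $\kappa_0\in(0,\kappa_4)$.
\end{prop}

We prepare the proof with two lemmas on a single scale. We keep $D$ and $L$ as in Section \ref{sec:mom}, and consider the annulus $\ca=\{R_1\leq|z|\leq R_2\}$, where
\begin{align*}
&R=8,&&R_1=3,&&R_2=4&&\text{if }d\geq5,\\
&R\text{ is large},&&R_1=\sqrt R,&&R_2=R/\log R&&\text{if }d=4.
\end{align*}
Let $\varrho=G\ind_\ca$, $\Q=\N_\varrho^{\otimes k}$ and $Y=\ell^D_\eps(B)$. All the estimates are uniform in $\eps\leq1$. We set
\[
\Lambda(t)=2\int_{2\leq|z|\leq t}G(z)^2\,dz,
\]
so that $\Lambda(t)=\pi^{-2}\log(t/2)$ if $d=4$. By \eqref{eq:newton} and Lemma \ref{lem:hit},
\begin{equation}\label{eq:annulus}
G\varrho\leq\tfrac12\Lambda(R)\leq CL,\qquad\N_z[\cR\cap B(0,2)\neq\emptyset]\leq\frac CL\,\varrho(z)\quad\text{for }z\in\ca.
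\end{equation}
Notice that $Y=0$ unless the $k$ ranges meet $B(0,2)$.

\begin{lem}\label{lem:tail}
\leavevmode
\begin{enumerate}
\item[(i)] If $d\geq5$, there is $c\in(0,1)$ such that $\Q[Y\geq cq^k]\geq c^q$ for all integers $q\geq1$.
\item[(ii)] Let $d=4$ and $\alpha\in(0,1/4)$. If $R$ and the integer $q$ are large enough, and if $2q\leq(\log L)^{1/3}$, then
\[
\Q\Big[Y\geq|B|\big((1-\alpha)qL/\pi^2\big)^k\Big]\geq e^{-(1+2\alpha)kq}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We apply \eqref{eq:rec} to $f=\ind_B*g_\eps$, which is radial, supported in $B(0,2)$, and has integral $|B|$. Let $\theta=1-(R_2/R)^{d-2}$. By \eqref{eq:newton}, for $t\leq|x|\leq R_2$, the average of $G_D(x,\cdot)$ over $\{|z|=t\}$ is at least $\theta G(x)$. We keep only the region $2\leq|z|\leq|x|$ in the recursion, and get by induction
\[
M_p(x)\geq\theta^{2p-1}|B|^p\,G(x)\,\Lambda(|x|)^{p-1}\qquad\text{for }2\leq|x|\leq R_2.
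\]
The equality in \eqref{eq:norm} and Jensen's inequality then give
\begin{equation}\label{eq:lowmom}
\Q[Y^p]\geq|B|^{p(1-k)}\,\N_\varrho[Z^D(f)^p]^k\geq|B|^p\Big(p!\,\theta^{2p}\,\frac{\Lambda(R_2)^p-\Lambda(R_1)^p}{2p}\Big)^k.
\end{equation}

Let $d\geq5$. By \eqref{eq:lowmom}, Proposition \ref{prop:mom} and \eqref{eq:annulus}, there are constants $c_1,C_1$ such that
\[
\Q[Y^q]\geq(c_1q^k)^q,\qquad\Q[Y^{2q}]\leq(C_1q^k)^{2q},\qquad\Q[Y>0]\leq C_1.
\]
For $c$ small, we thus have $\Q[Y^q;Y\geq cq^k]\geq\frac12(c_1q^k)^q$ for all $q\geq 1$. The Cauchy--Schwarz inequality gives $\Q[Y\geq cq^k]\geq\frac14(c_1/C_1)^{2q}$, and (i) follows.

Let $d=4$. We use the standard tilting argument of large deviations. Set $V=\pi^2L^{-1}(Y/|B|)^{1/k}$ and let $\eta>0$. We combine \eqref{eq:lowmom}, Proposition \ref{prop:mom}(ii) with $\Gamma=L/(2\pi^2)$, and Stirling's formula. For $R$ and $p$ large with $p\leq(\log L)^{1/3}$, we get
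\[
(p/e)^{kp}e^{-k\eta p}\leq\Q[V^{kp}]\leq(p/e)^{kp}e^{k\eta p}.
\]
Let $p_\pm=\lfloor(1\pm\alpha)q\rfloor$. The inequality
\[
V^{kq}\leq\big((1\pm\alpha)q\big)^{k(q-p_\pm)}V^{kp_\pm}
\]
holds with the sign $+$ on $\{V>(1+\alpha)q\}$, and with the sign $-$ on $\{V<(1-\alpha)q\}$. For large $q$, the contributions of these two events to $\Q[V^{kq}]$ are therefore at most
\[
(q/e)^{kq}\exp\big(kq\,[\log(1\pm\alpha)\mp\alpha+3\eta]\big).
\]
Choose $\eta<\alpha/2$ such that $\log(1\pm\alpha)\mp\alpha+4\eta<0$ for both signs. For large $q$, half of $\Q[V^{kq}]$ then comes from $\{|V-q|\leq\alpha q\}$. This event has measure at least $\frac12e^{-(1+\eta)kq}(1+\alpha)^{-kq}$, and (ii) follows.
\end{proof}

\begin{lem}\label{lem:block}
Consider $k$ independent spines with their grafted snakes, started at arbitrary points of the unit sphere and stopped when they leave $D$. For $t>0$, let $P(t)$ be the probability that one can choose a grafted snake on each spine so that the resulting $k$-tuple satisfies $Y\geq t$. For every integer $m\geq2$, there is $c_m=c_m(d,k)>0$ such that
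\[
P(t)\geq c_m\,\Q[Y\geq t]^{m/(m-1)}.
\]
\end{lem}

\begin{proof}
Let $N$ be the number of such $k$-tuples whose roots all lie in $\ca$. For $|x|=1$ and $z\in\ca$, we have
\[
G_D(x,z)\geq G(|z|+1)-G(R-1)\geq cG(z),
\]
since $3\leq|z|\leq R/2$. So $\E[N]\geq c\,\Q[Y\geq t]$.

On the other hand $N\leq\prod_iN^i$, where $N^i$ counts the snakes of the $i$-th spine which are rooted in $\ca$ and meet $B(0,2)$. Given the spine, $N^i$ is a Poisson variable. By \eqref{eq:annulus}, its parameter is at most $CL^{-1}\int_0^\infty\varrho(\xi_s)\,ds$. By Kac's moment formula, the $n$-th moment of this last variable is at most $n!\,(CL^{-1}\sup G\varrho)^n\leq n!\,C^n$. So $\E[N^m]$ is bounded uniformly in $R$ and $t$. We conclude with H\"older's inequality, $\E[N]\leq\E[N^m]^{1/m}P(t)^{1-1/m}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low}]
Let $r_j=8^{-j}$ if $d\geq5$. Let $r_j=\exp(-b^j)$, with $b$ large, if $d=4$. In both cases $\varphi(2r_j)\sim\log j$.

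\emph{Step 1: one scale.} Let $y\in\R^d$, and consider $k$ independent spines started in $B(y,r_j)$. Block $j$ of a spine is the part between its hitting times of the spheres with center $y$ and radii $r_j$ and $r_{j-1}$. For $\eps\leq r_j$, we say that $j$ is good if one can choose a snake grafted on block $j$ of each spine, so that this $k$-tuple satisfies
\[
\ell_\eps(B(y,r_j))\geq\kappa_0h(2r_j).
\]
We claim that there is $\alpha\in(0,1)$ with the following property. For large $j$, given the spines and their snakes before block $j$, the probability that $j$ is good is at least $j^{\alpha-1}$.

By the strong Markov property and scaling, this probability is at least $P(\kappa_0h(2r_j)/r_j^\gamma)$, in the notation of Lemma \ref{lem:block} with $R=r_{j-1}/r_j$. If $d\geq5$, we take $m=2$, and $q=\lceil c'\log j\rceil$ in Lemma \ref{lem:tail}(i). The claim follows with $\alpha=1/2$, if $c'$ and then $\kappa_0$ are chosen small enough.

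If $d=4$, then $L=(1-1/b)b^j$. We take $q=\lfloor(1-4\alpha)k^{-1}\log j\rfloor$, so that $2q\leq(\log L)^{1/3}$ for large $j$. We have
\[
\lim_{j\to\infty}\frac{r_j^4\,|B|\big((1-\alpha)qL/\pi^2\big)^k}{h(2r_j)}=\kappa_4\big((1-\alpha)(1-4\alpha)(1-1/b)\big)^k.
\]
This exceeds a given $\kappa_0<\kappa_4$ if $\alpha$ is small and $b$ is large. Choose $m$ such that $(1+2\alpha)m/(m-1)\leq1+3\alpha$. By Lemmas \ref{lem:tail}(ii) and \ref{lem:block}, the probability is at least $c_mj^{-(1+3\alpha)(1-4\alpha)}$, which exceeds $j^{\alpha-1}$ for large $j$. This proves the claim.

\emph{Step 2: one ball.} Fix a compact set $K\subset O$. Let $y\in K$, and let $n$ be large, so that $B(y,r_n)\subset O$. Write $r=r_{2n}$ and $B_y=B(y,r)$. We say that $y$ is $n$-bad if
\[
\ell(B(y,r_j))<\kappa_0h(2r_j)\qquad\text{for all }n<j\leq2n.
\]
Let $\Omega_\eps$ be the same event with $\ell_\eps$ instead of $\ell$.

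Let $y_1,\dots,y_k\in B_y$ and $\eps\leq r$. By Step 1, under $\bigotimes_i\P_{y_i}$, the probability that no $j\in(n,2n]$ is good is at most $\exp(-n^\alpha/2)$. A spine cannot reach the support of $\varrho_0$ before the end of block $n+1$. So, when $\varrho_0(\xi_T)>0$, all these blocks are part of $W^{[T]}$, and $\Omega_\eps$ implies that none of them is good. We apply the strong Markov property at the end of block $n+1$, and obtain
\[
\Big(\bigotimes_i\bar\P_{y_i}\Big)[\Omega_\eps]\leq(\sup G\varrho_0)^k\,e^{-n^\alpha/2}.
\]
As the balls are compact, if $y$ is $n$-bad then $\Omega_\eps$ holds for all small $\eps$ of our sequence. Fatou's lemma and \eqref{eq:palm} give
\begin{equation}\label{eq:biased}
\N^{\otimes k}\Big[\prod_iZ^i(B_y);\ y\text{ is $n$-bad}\Big]\leq Cr^{dk}e^{-n^\alpha/2}.
\end{equation}

Set $H=r^{d-4}/\lambda(r)$. Lemma \ref{lem:hit} and scaling give
\[
\N[\cR\cap B_y\neq\emptyset]\leq CH,\qquad\N\big[\cR\cap B_y\neq\emptyset,\ Z(B_y)\leq r^4\lambda(r)/n\big]\leq Cn^{-1/4}H.
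\]
We distinguish whether or not $Z^i(B_y)\leq r^4\lambda(r)/n$ for some $i$, and use \eqref{eq:biased} in the second case. This gives
\[
\N^{\otimes k}[E\cap B_y\neq\emptyset,\ y\text{ is $n$-bad}]\leq C\big(n^{-1/4}+n^ke^{-n^\alpha/2}\big)H^k\leq Cn^{-1/4}H^k.
\]

\emph{Step 3: covering.} Cover $K$ by at most $Cr^{-d}$ balls $B_y$ with $y\in K$. Let $F_n$ be the union of those which meet $E$ and have an $n$-bad center, and let $\Sigma_n$ be $h(2r)$ times their number. Since $r^{-d}h(2r)H^k\leq C\varphi(r)^k$, Step 2 gives
\[
\N^{\otimes k}[\Sigma_n]\leq Cn^{-1/4}(\log n)^k.
\]
By Fatou's lemma, $\liminf_n\Sigma_n=0$ a.e. Hence $\ch^h(\bigcap_{n\geq n_0}F_n)=0$ for every $n_0$.

Finally let $x\in E\cap K$ with $\Theta_\ell(x)<\kappa_0$. If $x\in B_y$, then $x\in B(y,r_j)$ for all $j\leq2n$. So, for all large $n$, every such $y$ is $n$-bad, and $x\in F_n$. As $K$ is arbitrary, the proposition follows.
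\end{proof}

\section{The Hausdorff measure}\label{sec:main}

Recall that $h$ is given by \eqref{eq:h}. For super-Brownian motions $X^1,\dots,X^k$ and time intervals $I=(I_1,\dots,I_k)$, we define $E^I$ and $\ell^I_\eps$ by \eqref{eq:lI}.

\begin{theo}\label{theo:main}
Let $d\geq4$ and $k\geq2$ with $k(d-4)<d$. There is a constant $c(d,k)\in(0,\infty)$ with the following property. Let $X^1,\dots,X^k$ be super-Brownian motions with branching mechanism $2u^2$ and non-zero finite initial measures. Assume that
\begin{enumerate}
\item[(a)] either $X^1,\dots,X^k$ are independent,
\item[(b)] or $X^1=\dots=X^k$ and the intervals $I_1,\dots,I_k$ are disjoint.
\end{enumerate}
Then $\ell^I_\eps$ converges vaguely in probability, as $\eps\to0$, to a finite random measure $\ell^I$, which is non-zero with positive probability. Almost surely, for every Borel set $A\subset\R^d$,
\begin{equation}\label{eq:main}
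\ch^h\big(A\cap\cR^1(I_1)\cap\dots\cap\cR^k(I_k)\big)=c(d,k)\,\ell^I(A).
\end{equation}
Moreover $c(4,k)=32\,\pi^{2k-2}k^k$.
\end{theo}

\begin{proof}
We first work under $\N^{\otimes k}$. By Proposition \ref{prop:low}, the set $\{x\in E;\,\Theta_\ell(x)<\kappa_0\}$ is $\ch^h$-null. It is then $\ell$-null by \eqref{eq:federer}. As $\ell$ is carried by $E$ and has non-zero mean, we get $\kappa\geq\kappa_0$. With Proposition \ref{prop:up}, this shows that $\kappa\in(0,\infty)$, and that $\kappa=\kappa_4$ if $d=4$. We set $c(d,k)=1/\kappa$.

The set $\{\Theta_\ell\geq\kappa_0,\ \Theta_\ell\neq\kappa\}$ is $\ell$-null by Lemma \ref{lem:01}, hence $\ch^h$-null by \eqref{eq:federer}. On $\{\Theta_\ell=\kappa\}$, \eqref{eq:federer} gives $\ell=\kappa\ch^h$. Thus $\ch^h(\cdot\cap E)=c(d,k)\,\ell$. By Lemma \ref{lem:window}, $\ell^I_\eps$ converges in measure on $O$ to $\ell^I=\ind_{E^I}\ell$, and \eqref{eq:main} holds a.e.\ for all Borel $A\subset O$.

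Next let $X^1,\dots,X^k$ be independent with initial measure $\varrho_0(x)dx$. Each has finitely many clusters which meet $O$. On $O$, the set $E^I$ is the union of the corresponding sets over the $k$-tuples of such clusters. On a compact subset of $O$ and for small $\eps$, $\ell^I_\eps$ is the corresponding sum. By the Mecke formula, the previous result applies a.s.\ to every $k$-tuple. By the same formula and polarity of points, the limit measure of a $k$-tuple does not charge the range of any other cluster. So the sets attached to distinct $k$-tuples have $\ch^h$-null intersections in $O$. The convergence and \eqref{eq:main} on $O$ follow by summation.

Let $\Pi$ be the law of $(X^1|_{I_1},\dots,X^k|_{I_k})$ in this particular case, and let $b_i=\max I_i$. For every $y$, the measure $\bar\P_y$ charges the event that $T\in I_i$ and that some grafted snake has height larger than $b_i$. By \eqref{eq:campbell}, $\Pi$ therefore charges the event
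\begin{equation}\label{eq:event}
\{\ell^I(O)>0\text{ and }X^i_{b_i}\neq0\text{ for all }i\}.
\end{equation}

Now let $\Pi'$ be the law of $(X^1|_{I_1},\dots,X^k|_{I_k})$ in case (a) or (b). In case (a), $\Pi'$ is equivalent to $\Pi$ by the theorem of Evans and Perkins. In case (b), rank the intervals in increasing order and use the Markov property at time $b_{i-1}$. If $X_{b_{i-1}}\neq0$, the conditional law of $X|_{I_i}$ is equivalent to the $i$-th marginal of $\Pi$. Otherwise $X|_{I_i}$ is the null path, which this marginal charges. In both cases $\Pi'\ll\Pi$, and $\Pi'$ charges the event \eqref{eq:event}.

Convergence in probability passes from $\Pi$ to $\Pi'$. So does the a.s.\ identity \eqref{eq:main} on $O$. Indeed it defines a measurable event, since it can be tested on rational closed boxes and $\ch^h$ is a Borel function on compact sets. We conclude by letting $O$ increase to $\R^d$ along a sequence. The measure $\ell^I$ is finite because $E^I$ is compact.
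\end{proof}

\begin{cor}\label{cor:main}
Let $\mu\neq0$. Then $\rP_\mu$-a.s., the set $\cR_k$ has positive and $\sigma$-finite $\ch^h$-measure.
\end{cor}

\begin{proof}
In the definition of $\cR_k$, it is enough to use time intervals with rational end points. So the measure is $\sigma$-finite by Theorem \ref{theo:main}. Let $\Omega_+$ be the event $\{\ch^h(\cR_k)>0\}$. The Markov property of $X$ under $\N_0$ at time $1$ and Theorem \ref{theo:main} give $\N_0[\Omega_+]>0$. As $h$ is regularly varying at $0$, $\Omega_+$ is invariant under scaling. Thus $\N_0[\Omega_+]=r^2\N_0[\Omega_+]$ for all $r>0$, and so $\N_x[\Omega_+]=\infty$ for all $x$. Hence $\rP_\mu$-a.s.\ some cluster belongs to $\Omega_+$, and its multiple points are multiple points of $X$.
\end{proof}

\begin{rem}
A super-Brownian motion with branching mechanism $\beta u^2$ is $\beta/2$ times one with branching mechanism $2u^2$. Theorem \ref{theo:main} therefore holds for it with the constant $(2/\beta)^kc(d,k)$. For $d\geq5$, the constant comes from a zero-one law and we do not know its value.
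\end{rem}

\end{document}
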